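\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claimone}{Claim 1}
\newtheorem*{claimtwo}{Claim 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\mathsf{AD}}
\newcommand{\adr}{\mathsf{AD}_{\R}}
\newcommand{\unif}{\mathsf{Unif}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\res}{{\restriction}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\inter}{int}
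\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Exact Strength of the Determinacy of Schmidt's Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crone, Fishman and Jackson proved that $\ad$ implies the determinacy of Schmidt's $(\alpha,\beta,\rho)$ game on $\R$, but not on $\R^n$ for $n\geq 3$. We find the exact strength, over $\zf+\dc$, of the determinacy of both versions of Schmidt's game, in every dimension and for all values of the parameters. Outside the two classical degenerate ranges, the determinacy of the $(\alpha,\beta,\rho)$ game is equivalent to $\ad$ on the line, and to $\adr$ in the plane and in all higher dimensions. The determinacy of Schmidt's original $(\alpha,\beta)$ game is equivalent to $\adr$ already on the line. We also study definable target sets. Determinacy for analytic target sets is not provable in $\zfc$ in any dimension. The $(\alpha,\beta,\rho)$ game on $\R^3$ simulates every real game, and $\ad$ implies the determinacy of the $(\alpha,\beta,\rho)$ game on $\R^n$ for Suslin, co-Suslin target sets exactly when $n\leq 2$.
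\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Schmidt \cite{Schmidt} devised his game in 1966 to show that certain null and meager sets, such as the set of badly approximable numbers, are nevertheless large. It is now a standard tool in Diophantine approximation and in dynamics. Given $\alpha,\beta\in(0,1)$ and a target set $T\subseteq\R^n$, two players alternately choose nested closed balls. Player I opens with any ball. After that II shrinks the radius by the factor $\alpha$ at each of her turns, and I by the factor $\beta$ at each of his. Player II wins if the point common to all the balls is in $T$. This is the \emph{$(\alpha,\beta)$ game}. In the \emph{$(\alpha,\beta,\rho)$ game} the first radius is required to be $\rho$.

The moves are reals, so both games are determined under $\adr$, the determinacy of all real games. It is much less clear what follows from the weaker axiom $\ad$, the determinacy of all integer games. For Banach's games, which look similar, work of Freiling \cite{Freiling}, Becker \cite{Becker} and Martin shows that determinacy is equivalent to $\ad$. For Schmidt's game the problem was taken up by Crone, Fishman and Jackson \cite{CFJ}. They proved that $\ad$ implies the determinacy of the $(\alpha,\beta,\rho)$ game on $\R$, and that it does not do so on $\R^n$ for $n\geq3$. They closed with five questions:
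\begin{enumerate}
\item[(Q1)] whether $\ad$ is enough in the plane;
\item[(Q2)] whether $\ad$ is enough for the $(\alpha,\beta)$ game;
\item[(Q3)] whether the determinacy of Schmidt's game implies $\ad$, and for $n\geq3$ even $\adr$;
\item[(Q4)] whether $\zf+\dc$ proves determinacy for analytic target sets;
\item[(Q5)] whether $\ad$ proves determinacy for Suslin, co-Suslin target sets.
\end{enumerate}
The other undetermined Schmidt games that we know of \cite{FLS,AFG,AFJLY} are constructed with the axiom of choice, and so do not address what $\ad$ can prove.

Our main result, Theorem~\ref{thm:main}, gives the exact strength of the statement that the game is determined for all $T\subseteq\R^n$. It is summarized in the following table. Each entry is equivalent to that statement over $\zf+\dc$, a dash means that the statement is provable in $\zf+\dc$, and $\unif$ is the axiom of uniformization.
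\[
\begin{array}{l|ccc|c}
 & \multicolumn{3}{c|}{(\alpha,\beta,\rho)\text{ game}} & (\alpha,\beta)\text{ game}\\
 & n=1 & n=2 & n\geq3 & n\geq 1\\ \hline
\beta\leq 2-1/\alpha & - & - & - & -\\
\alpha\leq 2-1/\beta & - & - & \unif & -\\
\text{all other }(\alpha,\beta) & \ad & \adr & \adr & \adr
\end{array}
\]
The first two rows are Schmidt's degenerate ranges, in which one player can undo every move of the other. In the remaining range the answers to (Q1) and (Q2) are no, and the answer to both parts of (Q3) is yes. In particular, the choice of the first radius, which plays no role in the usual applications, accounts on the line for the whole difference between $\ad$ and $\adr$. The reason is that a target set can detect the radius.

\begin{example}
Let $\alpha=\beta=\frac12$, $\rho\geq1$ and $H=[-\frac1{12},\frac1{12}]+\frac12\Z$. If $\rho$ is a power of $4$, then I can force the outcome into $H$. For every other $\rho$, II can force it out of $H$. Both facts follow from Lemma~\ref{lem:steer}(2).
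\end{example}

In \S\ref{sec:background} we fix notation, state the results we quote, and describe some elementary strategies.

In \S\ref{sec:mr} we prove the main theorem. On the line we use periodic sets at widely separated scales, both to read off a real from the first radius and to let the players transmit bits. In the plane we build a target set for which II has one binary choice at each of infinitely many turns, and loses if she ever makes any other move.

In \S\ref{sec:or} we consider definable target sets, for nondegenerate parameters. We show that determinacy for analytic target sets implies analytic determinacy, so the answer to (Q4) is no. We then show that the $(\alpha,\beta,\rho)$ game on $\R^3$ simulates every real game without increasing the complexity of the payoff. It follows that for $n\geq3$ the answer to (Q5) for this game is no, even for analytic sets. For $n\leq2$ we prove that the answer is yes, for both games.

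In \S\ref{sec:questions} we record what remains open. Of (Q1)--(Q5), this is only the case of (Q5) that concerns the $(\alpha,\beta)$ game with $n\geq3$.

\section{Background}\label{sec:background}

We work in $\zf+\dc$. The space $\R^n$ has the Euclidean metric, and $B(x,r)$ is a closed ball.

\subsection{Games}

A player \emph{wins} a game if that player has a winning strategy in it. For $A\subseteq2^\omega$, $G(A)$ is the game in which I plays bits $y_0,y_2,\dots$, II plays bits $y_1,y_3,\dots$, and a run $y$ is a win for I iff $y\in A$. As is well known, $\ad$ is equivalent to the determinacy of all the games $G(A)$. We call $A$ a \emph{tail set} if membership in $A$ is unaffected by changing finitely many bits. In a \emph{real game} both players play reals. In a \emph{$\frac12\R$ game} one plays reals and the other plays integers. A strategy for the real player in a $\frac12\R$ game is a countable object, and so is coded by a real.

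\subsection{Determinacy and Pointclasses}

The axiom $\unif$ says that every $R\subseteq\R\times\R$ contains the graph of a function with the same domain as $R$. It is enough to check this for relations with all sections nonempty, between any two fixed uncountable Polish spaces. If $L(\R)$ satisfies $\ad$, then it satisfies $\dc$ but not $\unif$; see \cite{Solovay}. We use the next theorem, which is also quoted in \cite[\S2]{CFJ}, only to replace $\ad+\unif$ by $\adr$ in our statements.

\begin{theorem}[Martin, Woodin \cite{Martin,MW}]\label{thm:MW}
$\adr$ is equivalent to $\ad+\unif$.
\end{theorem}

We call a pointclass \emph{Borel-closed} if it contains the Borel sets and is closed under finite unions, finite intersections and Borel preimages. The analytic sets are an example. For Suslin sets and scales see \cite{Moschovakis}. The next two theorems are needed only in \S\ref{sec:or}. Part (1) of the first is standard scale theory. Part (2) is due to Woodin; see \cite{Kechris}, and \cite[\S\S2--3]{CFJ}, where it is used in the same form.

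\begin{theorem}[$\ad$]\label{thm:suslin}
\begin{enumerate}
\item Every set projective over a Suslin, co-Suslin set is Suslin and co-Suslin, and every Suslin relation has a uniformization.
\item Every $\frac12\R$ game with Suslin, co-Suslin payoff is determined. If the integer player wins, then that player has a Suslin, co-Suslin winning strategy.
\end{enumerate}
\end{theorem}

\begin{theorem}[Martin, Steel \cite{MS}; see also \cite{AM}]\label{thm:MS}
Assume $\ad+V=L(\R)$. For every $\Sigma^2_1$ set of reals $C$ there is a coanalytic set $A\subseteq\R\times\R^\omega$ such that $x\in C$ iff I wins the real game in which his payoff set is $A_x$.
\end{theorem}

\subsection{Schmidt's game}

Put $\lambda=\alpha\beta$. If the first radius is $\rho$, then the radii are $\rho_{2j}=\rho\lambda^j$ and $\rho_{2j+1}=\alpha\rho\lambda^j$. We identify moves with their centers $x_0,x_1,\dots$. The only rule is
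\[
|x_{k+1}-x_k|\leq s_k,\qquad\text{where } s_k=\rho_k-\rho_{k+1}.
\]
We say that $x_{k+1}$ is chosen at \emph{stage} $k$, and call $x_{k+1}-x_k$ the \emph{step} at that stage. So II moves at even stages and I at odd stages. The \emph{outcome} is $z=\lim x_k$. When we give a player no instructions, that player makes the step $0$.

We write $\Det_n(\alpha,\beta)$ and $\Det_n(\alpha,\beta,\rho)$ for the statements that the respective games are determined for all $T\subseteq\R^n$. By dilation, the second does not depend on $\rho$.

\begin{theorem}[Crone, Fishman, Jackson \cite{CFJ}]\label{thm:CFJ}
$\ad$ implies $\Det_1(\alpha,\beta,\rho)$.
\end{theorem}

Let $e_k=s_k-s_{k+1}+s_{k+2}-\cdots$. Then $e_{2j}=a\rho\lambda^j$ and $e_{2j+1}=b\rho\lambda^j$, where
\[
a=\frac{1-2\alpha+\alpha\beta}{1-\alpha\beta},\qquad b=\frac{\alpha(1-2\beta+\alpha\beta)}{1-\alpha\beta}.
\]
We will constantly use the identities
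\[
s_k=e_k+e_{k+1},\qquad e_{k+2}=\lambda e_k .
\]
The pair $(\alpha,\beta)$ is \emph{nondegenerate} if $a,b>0$. In that case $s_k-s_{k+1}=e_k-e_{k+2}>0$ for all $k$. The cases $a\leq0$ and $b\leq0$ are the first two rows of the table. They exclude each other, since $a+b=1-\alpha$.

The following strategies are of a kind that goes back to \cite{Schmidt}. They are explicit, so using them involves no choice. The \emph{height} of a point is its last coordinate.

\begin{lemma}\label{lem:steer}
Let $P$ be the player who moves at stage $k$.
\begin{enumerate}
\item For any unit vector $u$, $P$ can force that either $\langle z-x_k,u\rangle>e_k$ or $z=x_k+e_ku$.
\item If $w\geq\max(0,e_{k+1})$ and $|x_k-m|\leq w+e_k$, then $P$ can force $z\in B(m,w)$.
\item Let $(\alpha,\beta)$ be nondegenerate, and let $W$ be a bounded interval, with or without its endpoints, of length greater than $2e_{k+1}$. If the height of $x_k$ is in $W+[-e_k,e_k]$, then $P$ can force the height of $z$ into $W$.
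\end{enumerate}
\end{lemma}

\begin{proof}
(1) $P$ makes the step $s_ju$ at each of his stages $j$. Then $\langle z-x_k,u\rangle\geq e_k$, with equality only if the opponent always makes the step $-s_ju$.

(2) $P$ always moves towards $m$ as far as he can without passing it. Then $|x_{k+1}-m|\leq\max(0,w+e_k-s_k)=w-e_{k+1}$, so $|x_{k+2}-m|\leq w+e_{k+2}$. Also $w\geq\max(0,e_{k+3})$. By induction $|z-m|\leq w$.

(3) Remove a piece of length $2^{-l}$ at each missing endpoint of $W$, with $l$ least such that the resulting closed interval still satisfies the hypotheses. Then apply the strategy of (2) to the last coordinate.
\end{proof}

\begin{lemma}\label{lem:product}
In either version of the game, a player who wins for $T\times\R^m\subseteq\R^{n+m}$ also wins for $T\subseteq\R^n$.
\end{lemma}

\begin{proof}
Copy the opponent's steps, and the first center if it is his, into $\R^{n+m}$ by appending zeros. Project the replies of the winning strategy to $\R^n$. Projection does not lengthen steps.
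\end{proof}

\section{Main Results}\label{sec:mr}

\begin{theorem}[$\zf+\dc$]\label{thm:main}
Let $n\geq1$, $\alpha,\beta\in(0,1)$ and $\rho>0$.
\begin{enumerate}
\item If $(\alpha,\beta)$ is nondegenerate, then $\Det_n(\alpha,\beta)$ is equivalent to $\adr$. Moreover $\Det_n(\alpha,\beta,\rho)$ is equivalent to $\ad$ if $n=1$, and to $\adr$ if $n\geq2$.
\item If $a\leq0$, then $\Det_n(\alpha,\beta)$ and $\Det_n(\alpha,\beta,\rho)$ hold.
\item If $b\leq0$, then $\Det_n(\alpha,\beta)$ holds. Moreover $\Det_n(\alpha,\beta,\rho)$ holds if $n\leq2$, and is equivalent to $\unif$ if $n\geq3$.
\end{enumerate}
\end{theorem}

We treat the line first, then the plane, and then the degenerate parameters.

In the $(\alpha,\beta)$ game, I can skip any finite amount of coding by starting with a small ball. We therefore begin by reducing integer games to games with tail payoffs. A related reduction, to shift-invariant payoffs, is proved in \cite{CFJ2}. The proof below is the locking sequence argument of Blum and Blum \cite{BB}.

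\begin{lemma}\label{lem:tail}
To each $A\subseteq2^\omega$ one can assign a tail set $A^\infty$ such that, from a winning strategy for either player in $G(A^\infty)$, one can define a winning strategy for the same player in $G(A)$.
\end{lemma}

\begin{proof}
Partition $\omega$ into infinite sets $N_i$, $i\in\omega$, where the elements of $N_i$ have the parity of $i$. Even indices belong to I and odd indices to II. For $y\in2^\omega$ let $\ell_i(y)$ be the eventual value of $y$ along $N_i$, if there is one. If some $\ell_i(y)$ is undefined, the owner of the least such $i$ loses the run $y$. Otherwise I wins it iff $(\ell_i(y))_i\in A$. Let $A^\infty$ be the set of runs won by I.

Let $\sigma$ be a winning strategy for $P$ in $G(A^\infty)$, and let $Q$ be the other player. Suppose that $u_0,\dots,u_{i-1}$ have been played in $G(A)$. An \emph{$i$-extension} of a position of $G(A^\infty)$ is a finite extension following $\sigma$ in which each new move of $Q$ at a time in $N_l$, $l<i$, is $u_l$. Starting from $p_0=\emptyset$, player $P$ maintains a position $p_i$ following $\sigma$ with this property: in every $i$-extension of $p_i$, each new move of \emph{either} player at a time in $N_l$, $l<i$, is $u_l$.

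If $i$ belongs to $Q$, then $Q$ plays $u_i$, and we let $p_{i+1}$ be the least proper $i$-extension of $p_i$ in a fixed enumeration. Suppose that $i$ belongs to $P$. There are a proper $i$-extension $q$ of $p_i$ and a bit $c$ such that, in every $i$-extension of $q$, all new moves at times in $N_i$ are $c$. Otherwise repeated $i$-extension would give a run following $\sigma$ in which $\ell_l$ is defined for all $l<i$ and $\ell_i$ is not, and $P$ would lose that run. Take the least such pair $(q,c)$, let $p_{i+1}=q$, and let $P$ play $u_i=c$.

The run $\bigcup_ip_i$ follows $\sigma$ and has $\ell_i=u_i$ for all $i$. Hence $P$ wins the run $(u_i)_i$ of $G(A)$.
\end{proof}

From here through Theorem~\ref{thm:line}, $n=1$ and $(\alpha,\beta)$ is nondegenerate. A \emph{round} is a move of II followed by a move of I.

\begin{definition}
Let $\Lambda\subseteq(0,\infty)$ be compact and let $\mathcal E$ be a family of subsets of $\R$. A player \emph{secures $\mathcal E$ on $\Lambda$} if there is a number $L$ with the following property. Whenever I has just played a ball of radius $r\in\Lambda$, the player has a strategy, defined explicitly from that ball, which makes the ball $L$ rounds later a subset of some member of $\mathcal E$. We write $E$ for $\{E\}$.

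A \emph{$(g,h)$-comb} is a periodic union of intervals of length $2g$, its \emph{teeth}, separated by gaps of length $2h$. Endpoints may be included or not.
\end{definition}

In the next three lemmas, stages are counted from the ball of radius $r$, and $e_k(r)$ is the value of $e_k$ for $\rho=r$.

\begin{lemma}\label{lem:comb}
If $g>e_{k+1}(r)$ and $h<e_k(r)$ for all $r\in\Lambda$, then the player who moves at stage $k$ secures any $(g,h)$-comb on $\Lambda$, by a strategy that starts at stage $k$.
\end{lemma}

\begin{proof}
Fix $\theta>0$ with $g-\theta\geq e_{k+1}(r)$ and $h+\theta\leq e_k(r)$ on $\Lambda$. Let $m$ be the center of the tooth nearest to $x_k$, the left one in case of a tie. Then $|x_k-m|\leq g+h\leq(g-\theta)+e_k$. The strategy of Lemma~\ref{lem:steer}(2) forces $z\in B(m,g-\theta)$. Every ball of the run contains $z$, so those of radius less than $\theta/2$ lie inside the tooth.
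\end{proof}

It may happen that $e_k<e_{k+1}$, and then the player at stage $k$ is too weak for Lemma~\ref{lem:comb} to let him choose between a comb and its complement. To let him send a bit anyway, we use a third set, which it is his opponent's duty to avoid. Put $\Lambda_0=[\lambda^{1/2},\lambda^{-1/2}]$.

\begin{lemma}[bit test]\label{lem:bit}
There are a compact interval $J\subseteq\inter\Lambda_0$ of positive length and, for each player $P$, a Borel partition $\R=E^0\cup E^1\cup E^*$, such that on $J$:
\begin{enumerate}
\item $P$ secures $E^0\cup E^*$, and also secures $E^1\cup E^*$;
\item the opponent of $P$ secures $\{E^0,E^1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\in\{1,2\}$ be a stage at which $P$ moves. Take $g=\frac32e_k(1)$ and $h$ with $e_{k+1}(1)<h<e_{k-1}(1)$. Put
\[
M=2(g+h)\Z,\qquad E^0=[-g,0)+M,\qquad E^1=[0,g]+M,
\]
and let $E^*$ be the rest of $\R$. The sets in (1) are $(h+\frac g2,\frac g2)$-combs, and $E^0\cup E^1$ is a $(g,h)$-comb. The inequalities
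\[
h+\tfrac g2>e_{k+1}(r),\qquad \tfrac g2<e_k(r),\qquad g>e_k(r),\qquad h<e_{k-1}(r)
\]
hold at $r=1$. So they hold, for both choices of $P$, on a small interval $J$ around $1$. Lemma~\ref{lem:comb} gives (1), and shows that the opponent secures $E^0\cup E^1$.

Fix a stage $k'$ of the opponent by which this has been achieved. Take $0<h'<h$ with $h'<e_{k'}(r)$ on $J$. The complement of $(-h',h')+M$ is a $(g+h-h',h')$-comb, and $g+h-h'>g>e_{k'+1}(r)$. So from stage $k'$ on the opponent can secure this comb too. An interval which is contained in $E^0\cup E^1$ and misses $M$ lies in $E^0$ or in $E^1$.
\end{proof}

\begin{lemma}[radius test]\label{lem:radius}
Let $J',J''\subseteq J$ be compact intervals with $J'\subseteq\inter J''$. There is a closed set $H\subseteq\R$ such that I secures $H$ on $J'$, and II secures $\R\setminus H$ on $\Lambda_0\setminus\inter J''$.
\end{lemma}

\begin{proof}
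Take $p<q$ with $J'\subseteq(p,q)$ and $[p,q]\subseteq\inter J''$. Let $H$ be a closed $(a\lambda q,\,bp)$-comb, so that $\R\setminus H$ is a $(bp,\,a\lambda q)$-comb. We apply Lemma~\ref{lem:comb} three times.

If $r\in J'$, then $a\lambda q>a\lambda r=e_2(r)$ and $bp<br=e_1(r)$. So I secures $H$, starting at stage $1$.

If $r$ is in the left component of $\Lambda_0\setminus\inter J''$, then $\lambda q<\lambda^{1/2}\leq r<p$. Hence $bp>e_1(r)$ and $a\lambda q<e_0(r)$, and II secures $\R\setminus H$, starting at stage $0$.

If $r$ is in the right component, then $\lambda q<\lambda r\leq\lambda^{1/2}<p$. Hence $bp>e_3(r)$ and $a\lambda q<e_2(r)$, and II secures $\R\setminus H$, starting at stage $2$.
\end{proof}

Fix compact intervals $J_t$, $t\in2^{<\omega}$, such that $J_\emptyset=J$, the intervals $J_{t\concat0}$ and $J_{t\concat1}$ are disjoint subsets of $\inter J_t$, and the lengths tend to $0$ as $|t|\to\infty$. For $x\in2^\omega$ let $r_x$ be the point of $\bigcap_mJ_{x\res m}$.

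\begin{proposition}\label{prop:code}
For every family $(A_x)_{x\in2^\omega}$ of tail sets there is a $T\subseteq\R$ with the following properties.
\begin{enumerate}
\item If I wins the $(\alpha,\beta)$ game for $T$, then I wins $G(A_x)$ for some $x$.
\item From $x$ and a winning strategy for II in the $(\alpha,\beta,r_x)$ game for $T$, one can define a winning strategy for II in $G(A_x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $i\in\omega$ take a copy of the bit test, with $P=\mathrm I$ for even $i$ and $P=\mathrm{II}$ for odd $i$. For each nonempty $t\in2^{<\omega}$ take a radius test with $J'=J_t$ and $J''=J_{t^-}$, where $t^-$ is $t$ without its last bit. List all these tests in order type $\omega$, with the bit tests in increasing order.

Write the first radius of a run as $r\lambda^{j_0}$, with $r\in[\lambda^{1/2},\lambda^{-1/2})$ and $j_0\in\Z$. Number the rounds from $j_0$, so that round $j$ starts from a ball of radius $r\lambda^j$. Divide the rounds $0,1,2,\dots$ into consecutive finite blocks, one for each test, each long enough for all the strategies of that test. If the block of a test starts at round $N$, multiply the sets of that test by $\lambda^N$. Call the resulting sets $E^0_i,E^1_i,E^*_i$ and $H_t$. The blocks and the sets do not depend on the run. By scale invariance, during each block the players have the powers given by Lemma~\ref{lem:bit} or~\ref{lem:radius} for the value $r$. The only exceptions are the finitely many blocks that start before round $j_0$, which we call \emph{missed}.

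Let $z\in\R$. If $z\in E^*_i$, we say that there is a \emph{foul} at $i$, by I if $i$ is odd and by II if $i$ is even. Define $d(z)\in2^\omega$ by $d(z)_i=1$ iff $z\in E^1_i$. We put $z\notin T$ iff there is an $x\in2^\omega$ such that
\begin{itemize}
\item[(a)] $z\in H_{x\res m}$ for all sufficiently large $m$;
\item[(b)] I has only finitely many fouls; and
\item[(c)] II has infinitely many fouls, or $d(z)\in A_x$.
\end{itemize}

(1) Let $\sigma$ be a winning strategy for I, with first radius $r\lambda^{j_0}$. We play against $\sigma$, and secure $\R\setminus H_t$ whenever $r\notin\inter J_{t^-}$ and the block of $t$ is not missed. In any such run, an $x$ satisfying (a) has $r\in J_{x\res m}$ for all $m$, that is, $r=r_x$. Since $\sigma$ is winning, such an $x$ exists. It is determined by $r$, so it is the same in all these runs. In particular $r\in J$.

We now describe a strategy for I in $G(A_x)$. He runs a game against $\sigma$ on the side, treating the radius tests as above. For even $i$ he secures $\{E^0_i,E^1_i\}$, and plays as $y_i$ the index of the set reached. For odd $i$, after his opponent has played $y_i$, he secures $E^{y_i}_i\cup E^*_i$. He ignores missed tests, playing $y_i=0$ if it is his turn. The outcome $z$ is not in $T$, so (a)--(c) hold for $x$. There are only finitely many fouls at even $i$ by construction, and only finitely many at odd $i$ by (b). Hence $d(z)\in A_x$, and $y$ differs from $d(z)$ in finitely many places. So $y\in A_x$.

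(2) Let $\tau$ be the given strategy. Player II in $G(A_x)$ runs a game against $\tau$ on the side, opening with $B(0,r_x)$. She secures $H_t$ for every nonempty initial segment $t$ of $x$. For even $i$ she secures $E^{y_i}_i\cup E^*_i$, where $y_i$ is her opponent's bit. For odd $i$ she secures $\{E^0_i,E^1_i\}$, and plays as $y_i$ the index of the set reached. The outcome $z$ is in $T$ and satisfies (a) and (b) for $x$, so (c) fails. Thus there are finitely many fouls in all, $d(z)\notin A_x$, and $y$ differs from $d(z)$ in finitely many places. So $y\notin A_x$.
\end{proof}

\begin{theorem}\label{thm:line}
Let $(\alpha,\beta)$ be nondegenerate. Then $\Det_1(\alpha,\beta,\rho)$ implies $\ad$, and $\Det_1(\alpha,\beta)$ implies $\ad+\unif$.
\end{theorem}

\begin{proof}
By dilation we may assume that $\rho$ is one of the $r_x$. Given $A\subseteq2^\omega$, apply Proposition~\ref{prop:code} with $A_x=A^\infty$ for all $x$. A player who wins either version of Schmidt's game for $T$ wins $G(A^\infty)$, and hence wins $G(A)$. So both hypotheses imply $\ad$.

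Now assume $\Det_1(\alpha,\beta)$, and let $R\subseteq2^\omega\times2^\omega$ have all sections nonempty. Put
\[
C_x=\{y\in2^\omega:(x,(y_1,y_3,\dots))\notin R\},
\]
and apply Proposition~\ref{prop:code} with $A_x=C_x^\infty$. Player I wins no $G(C_x)$, and so wins no $G(A_x)$. Therefore II has a winning strategy $\tau$ in the $(\alpha,\beta)$ game for $T$. From $\tau$ and $x$ we can define a winning strategy for II in $G(A_x)$, and then one in $G(C_x)$. Let $f(x)$ be the sequence of its replies when I plays only zeros. Then $f$ uniformizes $R$.
\end{proof}

We turn to the plane. In \cite{CFJ}, uniformization is coded into $\R^3$ by letting II choose a point of a circle in a single move. In the plane there is no room for this (see Lemma~\ref{lem:two}), so she will give her answer one bit at a time.

\begin{theorem}\label{thm:plane}
Let $(\alpha,\beta)$ be nondegenerate. Then $\Det_2(\alpha,\beta,\rho)$ implies $\unif$.
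\end{theorem}

\begin{proof}
Take $\rho=1$. We write points as $(u,v)$, and call $u$ the \emph{column}. Let $K$ be the middle-thirds Cantor set, and let $R\subseteq K\times\{\pm1\}^\omega$ have all sections nonempty. We need the following property of $K$.
\begin{equation}\label{eq:porous}
\text{For $0<f\leq1$, every closed interval of length $2f$ has a point at distance at least $f/18$ from $K$.}
\end{equation}
Indeed, it contains a triadic interval of length greater than $f/3$, and the open middle third of that interval misses $K$.

Put $c=(s_1-s_2)/\lambda>0$. Choose $N$ so large that, with $\mu=\lambda^N$,
\begin{equation}\label{eq:N}
2s_{2N}<e_0-e_2,\qquad 2\mu\leq\min\Big(\frac12,\frac{\sqrt{c\mu}}{36}\Big).
\end{equation}
Let $k_i=2Ni$. \emph{Block $i$} consists of the stages $j$ with $k_i\leq j<k_{i+1}$. While discussing block $i$ we write $k=k_i$ and $k'=k_{i+1}$. Thus $\rho_k=\mu^i$ and $2s_{k'}<e_k-e_{k+2}$.

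For a finite or infinite sequence $t$ of signs, put $h_t=\sum_{l<|t|}t_l(e_{k_l}-e_{k_{l+1}})$. For $|t|=i$ let
\[
C_t=[h_t-e_k,\;h_t+e_k],\qquad F_t=(h_t-e_k+2s_{k'},\;h_t+e_k-2s_{k'}).
\]
The interval $F_t$ has length greater than $2e_{k+2}$. The intervals $C_{t\concat-}$ and $C_{t\concat+}$ are the two end pieces of $C_t$ of length $2e_{k'}$. So $C_t$ is the disjoint union, from bottom to top, of
\[
C_{t\concat-},\quad O_{t\concat-},\quad F_t,\quad O_{t\concat+},\quad C_{t\concat+},
\]
where $O_{t\concat\pm}$ are half-open intervals of length $2e_{k'+1}$. The sets $F_t$ and $O_t$, together with the points $h_t$ for infinite $t$, are pairwise disjoint. Call $t$ \emph{admissible} if it is empty or starts with $+$. Define
\begin{gather*}
V=(\R\setminus C_\emptyset)\cup\bigcup\{O_t:t\text{ is finite, nonempty and admissible}\},\\
T=(\R\times V)\;\cup\;\big((\R\setminus K)\times\{-e_0\}\big)\;\cup\;\{(u,h_{+\concat y}):(u,y)\in R\}.
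\end{gather*}
For admissible $t$ of length $i$,
\begin{equation}\label{eq:window}
V\text{ contains every point outside $C_t$ within distance $2e_{k+1}$ of $C_t$.}
\end{equation}
This follows by induction on $i$. On one side of $C_{t\concat\pm}$ lies $O_{t\concat\pm}$, and on the other side it shares an endpoint with $C_t$.

\begin{claimone}
Player I has no winning strategy.
\end{claimone}

We show that II can beat any strategy, whatever its first center $(u,v)$. If $v>0$ she uses Lemma~\ref{lem:steer}(1) in the upward direction. If $v<0$, or if $v=0$ and $u\notin K$, she uses it in the downward direction. In these cases the outcome is in $T$.

Let $v=0$ and $u\in K$. She picks $y$ with $(u,y)\in R$, puts $t=+\concat y$, and makes the step $(0,t_is_j)$ at each of her stages $j$ in block $i$. If I always makes the step $(0,-t_is_j)$ at his stages $j$ in block $i$, then block $i$ starts at $(u,h_{t\res i})$, and the outcome is $(u,h_t)\in T$.

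Otherwise let $j$ be the first stage at which he does not, and let it lie in block $i$. Suppose $t_i=+$, the other case being symmetric, and put $h=h_{t\res i}$. The height of $x_j$ is $h+e_k+e_j$. So the height $v_{j+1}$ of $x_{j+1}$ satisfies
\[
h+e_k-e_{j+1}<v_{j+1}\leq h+e_k+2e_j+e_{j+1}.
\]
The interval $W=(h+e_k,\,h+e_k+2e_{k+1}]$ is contained in $V$ by \eqref{eq:window}. Since $e_{j+2}<e_j\leq e_{k+1}$, Lemma~\ref{lem:steer}(3) applies to $W$ at stage $j+1$, and II forces the outcome into $T$. This proves Claim~1.

\begin{claimtwo}
From $u\in K$ one can define a strategy $\sigma_u$ for I such that every outcome of $\sigma_u$ which lies in $T$ has the form $(u,h_{+\concat y})$.
\end{claimtwo}

He opens with the center $(u,0)$. Write $v_j$ for the height of $x_j$. Suppose first that $v_1\leq0$. No point of $T$ has its height in $W=(-e_0,\,e_0-2s_{2N})$. If $v_1>-s_0$, he forces the height of the outcome into $W$ by Lemma~\ref{lem:steer}(3). If $v_1=-s_0$, then $x_1=(u,-s_0)$, and by Lemma~\ref{lem:steer}(2) he forces the outcome into $B((u,-e_0+e_2),e_2)$. This ball is contained in $(\R\times W)\cup\{(u,-e_0)\}$, so it misses $T$.

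Now let $v_1>0$. Suppose that block $i$ starts at $(u_i,h_t)$, with $t$ admissible of length $i$. Let $\epsilon$ be the sign of the vertical component of II's first step in the block, taking $\epsilon=+$ if it is zero. Then $t\concat\epsilon$ is admissible. Write the vertical component of her step at stage $l$ of the block as $\epsilon(s_l-d_l)$, so that $0\leq d_l\leq2s_l$. Let $\delta_j$ be the sum of the $d_l$ over her stages $l<j$ in the block.

At each of his stages $j$ in the block, I first checks whether
\begin{equation}\label{eq:escape}
|v_j-h_t|<e_k-2s_{k'}+e_j .
\end{equation}
If so, he forces the height of the outcome into $F_t$ by Lemma~\ref{lem:steer}(3), and the outcome is not in $T$. If not, and $j<k'-1$, he makes the step $(0,-\epsilon s_j)$. From now on assume that \eqref{eq:escape} never holds. At his stages we then have
\[
\epsilon(v_j-h_t)=e_k+e_j-\delta_j .
\]
The failure of \eqref{eq:escape} means that either $\delta_j\leq2s_{k'}$ or $\delta_j\geq2e_k+2e_j-2s_{k'}$. By induction on $j$, the second alternative does not occur. Indeed $\delta_{k+1}\leq s_k=e_k+e_{k+1}$, and for $j\geq k+3$,
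\[
\delta_j\leq\delta_{j-2}+2s_{j-1}\leq2s_{k'}+2e_{k+2}+2e_j<2e_k+2e_j-2s_{k'} .
\]

So at his last stage $k'-1$ in the block, $\delta:=\delta_{k'-1}$ is at most $2s_{k'}$. The current center is at vertical distance $|s_{k'-1}-\delta|<s_{k'-1}$ from the height $h_{t\concat\epsilon}$ if $\delta>0$, and at vertical distance $s_{k'-1}$ if $\delta=0$. He can therefore move to that height, changing the column by any amount up to
\[
f=\sqrt{\delta(2s_{k'-1}-\delta)}\geq\sqrt{2\delta(s_{k'-1}-s_{k'})}=\sqrt{2\delta c\mu^{i+1}} .
\]
He does so, and takes for $u_{i+1}$ the leftmost available column at maximal distance from $K$. This completes the definition of $\sigma_u$.

Put $\eta_i=\dist(u_i,K)$. The horizontal component of II's step at stage $l$ has length at most $\sqrt{2s_ld_l}$. By the Cauchy--Schwarz inequality, her steps in block $i$ change the column by at most $\xi=\sqrt{2\delta\mu^i}$ in total. Since $f\geq\sqrt{c\mu}\,\xi$, property \eqref{eq:porous} gives
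\[
\eta_{i+1}\geq\max\Big(\eta_i-\xi,\ \frac{\sqrt{c\mu}}{18}\,\xi\Big).
\]
Thus $\eta_{i+1}>0$ if $\delta>0$. Considering the cases $\xi\leq\eta_i/2$ and $\xi>\eta_i/2$ and using \eqref{eq:N}, we also get $\eta_{i+1}\geq2\mu\eta_i$ in every block.

The height of the outcome is $h_{+\concat y}$ for some $y$. If $\delta>0$ in some block, then $\eta_i/\mu^i\to\infty$. The column of the outcome is within $\mu^i$ of $u_i$ for every $i$, so it is not in $K$, and the outcome is not in $T$. If $\delta=0$ in every block, then the column never changes and the outcome is $(u,h_{+\concat y})$. This proves Claim~2.

By Claim~1 and $\Det_2(\alpha,\beta,1)$, II has a winning strategy $\tau$. For $u\in K$, the outcome of $\sigma_u$ against $\tau$ is in $T$, so it equals $(u,h_{+\concat y})$ for a unique $y$, and $(u,y)\in R$. The map $u\mapsto y$ uniformizes $R$.
\end{proof}

The next lemma takes the place, in the plane, of the covering by half-open intervals used on the line in \cite{CFJ}. It rests on the familiar fact that Delaunay cells do not overlap. We will use it again in \S\ref{sec:or}.

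\begin{lemma}\label{lem:two}
Let $n\leq2$, $Z\subseteq\R^n$ and $s>0$. There is a countable $D\subseteq Z$ such that every closed ball of radius $s$ which meets $Z$ but not $D$ contains at most two points of $\overline Z$.
\end{lemma}

\begin{proof}
Let $D_0$ be a countable dense subset of $Z$. If $B(x,s)$ misses $D_0$, then $N(x)=B(x,s)\cap\overline Z$ lies on the boundary of the ball. This settles the case $n=1$.

For $n=2$, let $X$ be the set of such $x$ for which $N(x)$ has at least three points. For $x\in X$ the convex hull of $N(x)$ has nonempty interior. If $x,x'\in X$ are distinct and $p\in N(x)$, then $|p-x|=s\leq|p-x'|$. So $N(x)$ and $N(x')$ lie in opposite closed half-planes, and the interiors of their convex hulls are disjoint. Hence $X$ is countable. Add to $D_0$ a point of $Z\cap B(x,s)$ for each $x\in X$ for which there is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
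(1) All the determinacy statements follow from $\adr$, and $\Det_1(\alpha,\beta,\rho)$ follows from $\ad$ by Theorem~\ref{thm:CFJ}. By Lemma~\ref{lem:product}, determinacy in one dimension implies determinacy in all lower dimensions. So the converses follow from Theorems~\ref{thm:line}, \ref{thm:plane} and~\ref{thm:MW}.

(2) Here $|x_1-x_0|\leq e_0+e_1\leq e_1$ and $e_2\leq0$. By Lemma~\ref{lem:steer}(2) with $w=0$, I can force $z=x_0$. So I wins unless $T=\R^n$, in which case II wins.

(3) Here $e_1\leq0<e_0$. By Lemma~\ref{lem:steer}(2), II can force $z$ to be any point she likes in $B(x_0,e_0)$, and I can force $z\in B(x_0,e_0)$.

In the $(\alpha,\beta)$ game, I therefore wins if $T$ is not dense. If $T$ is dense, II wins by aiming at the first point of $B(x_0,e_0)$ in a fixed enumeration of a countable dense subset of $T$.

In the $(\alpha,\beta,\rho)$ game, I wins iff some closed ball of radius $e_0$ misses $T$. Also, II wins iff there is a function $f\colon\R^n\to T$ with $|f(x)-x|\leq e_0$ for all $x$. (To obtain $f$ from her strategy, play it against the strategy for I just described.) So determinacy says that such an $f$ exists whenever $T$ meets every closed ball of radius $e_0$. This follows from $\unif$.

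For $n\leq2$ it follows from Lemma~\ref{lem:two} with $Z=T$ and $s=e_0$. Let $f(x)$ be the first point of $D$ in $B(x,e_0)$ if there is one, and otherwise the lexicographically least of the at most two points of $T$ in that ball.

For $n\geq3$ we may assume $n=3$, and we use the cylinder from \cite{CFJ}. Given $R\subseteq\R\times[0,2\pi)$ with all sections nonempty, let
\[
T=\{(x,y,y'):y^2+y'^2>e_0^2\}\cup\{(x,e_0\cos\theta,e_0\sin\theta):(x,\theta)\in R\}.
\]
This set meets every closed ball of radius $e_0$. The point $f(x,0,0)$ must be $(x,e_0\cos\theta,e_0\sin\theta)$ for some $\theta$ with $(x,\theta)\in R$, so $f$ yields a uniformization of $R$.
\end{proof}

In particular, if $L(\R)$ satisfies $\ad$, then for all nondegenerate parameters it contains an undetermined $(\alpha,\beta)$ game on $\R$ and an undetermined $(\alpha,\beta,\rho)$ game on $\R^2$. It is shown in \cite{CFJ} that, under $\ad$, for a fixed $T$ the $(\alpha,\beta)$ game is undetermined at no more than one point of each curve $\alpha\beta=p$. We now see that this exceptional point can occur, already on the line.

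\section{Further Results regarding Schmidt's game}\label{sec:or}

We now restrict the target sets. The coding on the line gives the following at once.

\begin{theorem}\label{thm:local}
Let $(\alpha,\beta)$ be nondegenerate, let $n\geq1$, and let $\bG$ be Borel-closed. If either version of Schmidt's game on $\R^n$ is determined for all target sets in $\bG$, then $G(A)$ is determined whenever $2^\omega\setminus A\in\bG$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:product} we may take $n=1$. It is enough to see that the set $T$ in the first paragraph of the proof of Theorem~\ref{thm:line} is in $\bG$. The complement of $A^\infty$ is in $\bG$, by its definition. Since $A_x$ does not depend on $x$, the quantifier over $x$ in the definition of $T$ applies only to condition (a). The set of $z$ satisfying (a) for some $x$ is $F_\sigma$, because the $H_t$ are closed and $2^\omega$ is compact. The map $d$ and the conditions on fouls are Borel. Hence $T\in\bG$.
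\end{proof}

Analytic determinacy implies that $0^\#$ exists, by Harrington's theorem \cite{Harrington}. So in no dimension, and for no nondegenerate parameters, does $\zfc$ (if consistent) prove that Schmidt's game is determined for all analytic target sets.

In dimension three much more is true. Let $X$ be the compact space of sequences $y=(y_1,y_2,\dots)$ of elements of $2^\omega$. For $A\subseteq X$, let $G_\R(A)$ be the real game in which II plays $y_1,y_3,\dots$, I plays $y_2,y_4,\dots$, and II wins iff $y\in A$. After adding a dummy first move, every real game has this form.

\begin{theorem}\label{thm:universal}
Let $(\alpha,\beta)$ be nondegenerate and $\rho>0$. There are a Borel set $T_0\subseteq\R^3$ and a homeomorphic embedding $x_\infty\colon X\to\R^3$ such that, for every $A\subseteq X$, a player who wins the $(\alpha,\beta,\rho)$ game for $T_0\cup x_\infty(A)$ also wins $G_\R(A)$.
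\end{theorem}

\begin{proof}
Take $\rho=1$, so that $\sum_ks_k=1$. We will represent each run of the real game by a nearly vertical chain of tangent balls. The chain bends slightly at each move, in two perpendicular planes alternately, and each angle codes the history up to that move.

\emph{The chains.} Enumerate the binary digits of a run $y$ as $y[1],y[2],\dots$, in such a way that $y[m]$ is a digit of the move $y_{l(m)}$, with $l(m)\leq m$. Order the pairs $(j,m)$ with $1\leq j\leq m$ by increasing $m$, and for equal $m$ by decreasing $j$. This order has type $\omega$. Choose weights $\varepsilon_{j,m}>0$ that decrease so fast along it that
\begin{itemize}
\item the sum $E_{j,m}$ of all weights after $(j,m)$ is at most $s_{j-1}\varepsilon_{j,m}^2/100$;
\item the sums $\gamma_k=\sum_{m\geq k}\sum_{j\leq m}\varepsilon_{j,m}$ satisfy $\gamma_1<e_0-e_2$ and $\gamma_{k+1}<e_k$ for $k\geq1$.
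\end{itemize}
Let $\bff_1,\bff_2,\bff_3$ be the standard basis. Let $M_j(\theta)$ be the rotation by $\theta$ about $\bff_1$ if $j$ is odd, and about $\bff_2$ if $j$ is even. Put
\[
\theta_j(y)=\sum_{m\geq j,\ l(m)\leq j}y[m]\,\varepsilon_{j,m},\qquad
\nu_j(y)=M_1(\theta_1(y))\cdots M_j(\theta_j(y))\,\bff_3,\qquad
x_j(y)=\sum_{i=1}^js_{i-1}\nu_i(y).
\]
These depend only on $y\res j=(y_1,\dots,y_j)$. We put $x_0(y)=0$ and $x_\infty(y)=\lim_jx_j(y)$. All these functions are continuous, and $\sum_{j\geq k}\theta_j\leq\gamma_k<1$. Changing the angles by amounts whose absolute values have sum $E$ moves each $\nu_j$ and each $x_j$ by at most $E$.

\emph{The key inequality.} We claim that
\begin{equation}\label{eq:convex}
\langle\nu_{j+1}(y),\,x_j(y')-x_j(y)\rangle<0\qquad\text{whenever }y\res j\neq y'\res j .
\end{equation}
Let $m$ be least with $l(m)\leq j$ and $y[m]\neq y'[m]$. Put $i=\min(j,m)$, $\varepsilon=\varepsilon_{i,m}$ and $E=E_{i,m}$. Then $\delta=|\theta_i(y)-\theta_i(y')|$ satisfies $\varepsilon/2\leq\varepsilon-E\leq\delta\leq1$.

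We modify the angles as follows. For $l<i$, replace $\theta_l(y')$ by $\theta_l(y)$. If $i<j$, so that $i=m$, also replace $\theta_l(y)$ and $\theta_l(y')$ by $0$ for all $l>i$. Only weights after $(i,m)$ are involved, so the total change in the angles of each run is at most $E$. As $|x_j(y')-x_j(y)|\leq2$, the left side of \eqref{eq:convex} changes by at most $4E$.

After the modification, $x_j(y')-x_j(y)=L(\nu'-\nu)$, where $L=s_{i-1}+\dots+s_{j-1}$, and $\nu,\nu'$ are the $i$th direction vectors of the two runs. The angle between them is $\delta$. If $i<j$, then $\nu_{j+1}(y)$ has become $\nu$. If $i=j$, it is $\nu\cos\varphi\pm w\sin\varphi$, where $\varphi=\theta_{j+1}(y)\leq1$ and $w$ is the image of the axis vector of $M_j$ under $M_1(\theta_1(y))\cdots M_{j-1}(\theta_{j-1}(y))$. This $w$ is orthogonal to both $\nu$ and $\nu'$. In both cases the modified inner product is at most
\[
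-L\cos(1)\,(1-\cos\delta)\leq-s_{i-1}\cdot\frac12\cdot\frac{\delta^2}{3}\leq-\frac{s_{i-1}\varepsilon^2}{24}<-4E .
\]
This proves \eqref{eq:convex}. If $y\neq y'$ and $m$ is the first digit at which they differ, the computation for the case $i<j$ also gives $\langle\nu_m(y),x_\infty(y')-x_\infty(y)\rangle<0$. Hence $x_j(y)$ determines $y\res j$, and $x_\infty$ is an embedding.

\emph{The target set.} Put $B_j(y)=B(x_j(y),e_j)$, and let $U_j=\bigcup_yB_j(y)$, a compact set. The balls $B_j(y)$ and $B_{j+1}(y)$ are externally tangent at the point $c_j(y)=x_j(y)+e_j\nu_{j+1}(y)$. Fix $y$ and $j$, and let $\psi(p)=\langle\nu_{j+1}(y),p-x_j(y)\rangle$.

By \eqref{eq:convex}, $\psi\leq e_j$ on $B_j(y')$, and equality occurs only when $y'\res j=y\res j$, at the point $c_j(y)$. On $B_{j+1}(y)$ we have $\psi\geq e_j$. For $l\geq j+2$ we have $|\nu_l(y)-\nu_{j+1}(y)|\leq\gamma_{j+2}$, so on $B_l(y)$
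\[
\psi\geq s_j+\dots+s_{l-1}-\gamma_{j+2}-e_l\geq e_j+2e_{j+1}-\gamma_{j+2}>e_j .
\]
Passing to the limit, $\psi(x_\infty(y))>e_j$ as well. We conclude that $U_j\cap U_l=\emptyset$ for $l\geq j+2$, that $x_\infty(X)$ misses every $U_j$, and that
\begin{equation}\label{eq:touch}
B_j(y)\cap U_{j+1}=\{c_j(y'):y'\res j=y\res j\}.
\end{equation}
Let $T_0$ be the complement of $x_\infty(X)\cup\bigcup_{j\text{ even}}(U_j\setminus U_{j+1})$, and let $T=T_0\cup x_\infty(A)$. Then $U_j\setminus U_{j+1}$ is disjoint from $T$ for even $j$, and is contained in $T$ for odd $j$. Also $x_\infty(y)\in T$ iff $y\in A$.

\emph{Leaving the chains loses.} Suppose that I opens with a center $p\neq0$. Every point outside $T$ is either in $B(0,e_0)$ or within $e_2+\gamma_1<e_0$ of the vertical axis. Player II applies Lemma~\ref{lem:steer}(1) with a horizontal unit vector $u$ such that $\langle p,u\rangle\geq0$. Then either $\langle z,u\rangle>e_0$, or else $\langle p,u\rangle=0$ and $z=p+e_0u$. In both cases $|z|>e_0$ and $z$ is at distance at least $e_0$ from the axis. So $z\in T$.

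Next suppose that the center at stage $j$ is $x_j(y)$, and that the player to move chooses a point $p$ which is not $x_{j+1}(y')$ for any $y'$ with $y'\res j=y\res j$. We show that the opponent can force the outcome into $B_j(y)\setminus U_{j+1}$, and so wins.

If $|p-x_j(y)|<s_j$, he applies Lemma~\ref{lem:steer}(2) with center $x_j(y)$ and a radius $w<e_j$ close to $e_j$. This suffices by \eqref{eq:touch}. Otherwise $p=x_j(y)+s_ju$ for a unit vector $u$. He then applies the same lemma with center $x_j(y)+(e_j-e_{j+2})u$ and radius $e_{j+2}$; the distance from $p$ to this center is exactly $e_{j+2}+e_{j+1}$. The target ball lies in $B_j(y)$, and meets its boundary only at $x_j(y)+e_ju$. By the assumption on $p$, this point is not in the set \eqref{eq:touch}.

Consequently a winning strategy, for either player, stays on the chains as long as the opponent does. Given such a strategy, feed it the centers $x_j(y)$ that correspond to the opponent's moves in $G_\R(A)$, and decode its replies, which is possible because $x_j(y)$ determines $y\res j$. The outcome is $x_\infty(y)$, so this is a winning strategy in $G_\R(A)$.
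\end{proof}

\begin{corollary}\label{cor:real}
Let $(\alpha,\beta)$ be nondegenerate and $n\geq3$.
\begin{enumerate}
\item For Borel-closed $\bG$, the $(\alpha,\beta,\rho)$ game on $\R^n$ is determined for all target sets in $\bG$ iff $G_\R(A)$ is determined for all $A\in\bG$.
\item Assume $\ad+V=L(\R)$. Then there is an analytic $T\subseteq\R^n$ for which the $(\alpha,\beta,\rho)$ game is not determined.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Schmidt's game is a real game with Borel rules and a continuous outcome map, which gives one direction. The other follows from Theorem~\ref{thm:universal} and Lemma~\ref{lem:product}.

(2) Otherwise, by (1), all the games in Theorem~\ref{thm:MS} are determined. With $C$ and $A$ as there, $x\notin C$ iff II has a winning strategy in the game given by $A_x$. This is a $\Sigma^2_1$ condition on $x$. So $\Sigma^2_1$ is closed under complements, which is impossible because it has a universal set.
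\end{proof}

Taking $\bG$ to be the class of all sets in (1), we see that for $n\geq3$ the equivalence of $\Det_n(\alpha,\beta,\rho)$ with $\adr$ does not need Theorem~\ref{thm:MW}.

Our last theorem shows that three is the least dimension in which (2) holds. Its proof builds on Martin's device of having one player announce a piece of a strategy, as used in \cite{Becker} and \cite{CFJ}. There the piece covers one round. Here it is itself an infinite $\frac12\R$ game, which Lemma~\ref{lem:two} makes possible.

\begin{theorem}[$\ad$]\label{thm:lowdim}
If $n\leq2$ and $T\subseteq\R^n$ is Suslin and co-Suslin, then the $(\alpha,\beta)$ game and the $(\alpha,\beta,\rho)$ game for $T$ are determined, for all values of the parameters.
\end{theorem}

\begin{proof}
A \emph{plan} is a sequence $\pi=(F_k,D_k)_{k\geq1}$, where $F_k\subseteq\R^n$ is closed and $D_k\subseteq\R^n$ is countable, possibly empty, and given with an enumeration. Plans are coded by reals.

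For a ball $B$ and a plan $\pi$, let $H(B,\pi)$ be Schmidt's game continued from the move $B$ of I, with the following changes. In the $k$th round after $B$, let $Y$ be the closed ball of centers available to I after II has moved. If $Y$ meets $D_k$, the game stops and I wins. Otherwise, if $Y\cap F_k$ has one or two points, I must choose one of them, and if not, the game stops and II wins. A run that never stops is decided by $T$ as usual.

The moves of I amount to bits, so $H(B,\pi)$ is a $\frac12\R$ game, and it is determined by Theorem~\ref{thm:suslin}. Call $\pi$ \emph{good for $B$} if I wins $H(B,\pi)$. Equivalently, no real codes a winning strategy for II in this game. So goodness is projective over $T$.

We define a further $\frac12\R$ game $G^*$. Player I starts with a legal first ball $B_0$ of Schmidt's game. Given $B_i$, of radius $r$, he must play a plan that is good for $B_i$. Player II must then name, by integers, a pair $(k,p)$ with $p\in D_k$ and $B(p,r\lambda^k)\subseteq B_i$. We put $B_{i+1}=B(p,r\lambda^k)$. The first player who fails to comply loses. If both always comply, II wins iff the point of $\bigcap_iB_i$ is in $T$. By Theorem~\ref{thm:suslin}, $G^*$ is determined.

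Suppose that I wins $G^*$ by $\sigma^*$. Only countably many positions follow $\sigma^*$. For each of them, choose a winning strategy for I in the corresponding game $H(B_i,\pi)$. In Schmidt's game, I opens with $B_0$ and follows the strategy chosen for it. If $H(B_i,\pi)$ stops in round $k$, he moves to the first available point $p\in D_k$, gives $(k,p)$ to $\sigma^*$ as the move of II, and continues in the same way from $B_{i+1}$. Either he stays forever in one of the games $H(B_i,\pi)$, or he produces an infinite run of $\sigma^*$ with the same outcome. In both cases he wins.

Suppose now that II wins $G^*$, and let $\tau^*$ be a Suslin, co-Suslin winning strategy. In Schmidt's game she maintains a position $h$ of $G^*$ that follows $\tau^*$ and ends with a ball $B$ which I has actually played. Initially $B$ is his first move. Let $r$ be the radius of $B$, and put
\[
Z_k=\{p\in\R^n:\text{there is no plan good for $B$ to which $\tau^*$ replies at $h$ with }(k,p)\}.
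\]
Let $F_k=\overline{Z_k}$, and let $D_k\subseteq Z_k$ be given by Lemma~\ref{lem:two} for $s=\alpha(1-\beta)r\lambda^{k-1}$, the radius of $Y$ in round $k$. The plan $\pi=(F_k,D_k)_k$ is not good for $B$. For if it were, $\tau^*$ would reply to it with some $(k,p)$ such that $p\in D_k\subseteq Z_k$, contradicting the definition of $Z_k$. So II has a winning strategy in $H(B,\pi)$.

She follows this strategy as long as the center chosen by I in the $k$th round after $B$ lies in $Z_k$. Since the strategy is winning, $Y$ never meets $D_k$. By the choice of $D_k$, any center in $Y\cap Z_k$ is then a legal move for I in $H(B,\pi)$. So she wins if this goes on forever. If in some round $k$ he chooses a center $p\notin Z_k$, she picks a good plan to which $\tau^*$ replies with $(k,p)$, extends $h$ by these two moves, and starts again from his new ball. If this happens infinitely often, she produces a run of $\tau^*$ with the same outcome, and again she wins.

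This strategy makes two kinds of choices: the plan $\pi$ together with a winning strategy in $H(B,\pi)$, as a function of $h$, and a good plan, as a function of $(h,k,p)$. All these objects are coded by reals, and the conditions on them are projective over $T$ and $\tau^*$. So the choices can be made by Theorem~\ref{thm:suslin}(1).
\end{proof}

\section{Questions}\label{sec:questions}

The target sets of Theorem~\ref{thm:universal} are of no use for the $(\alpha,\beta)$ game, in which I can win by opening inside $U_0\setminus U_1$. We have not been able to settle the following remaining case of (Q5).

\begin{question}
For nondegenerate parameters and $n\geq3$, does $\ad$ imply that the $(\alpha,\beta)$ game on $\R^n$ is determined for Suslin, co-Suslin target sets?
\end{question}

For $n\geq3$, Corollary~\ref{cor:real} gives the exact strength of the $(\alpha,\beta,\rho)$ game for each Borel-closed pointclass. In lower dimensions Theorem~\ref{thm:local} gives only a lower bound.

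\begin{question}
Does analytic determinacy imply that Schmidt's game on $\R$, or on $\R^2$, is determined for analytic target sets?
\end{question}

Finally, all of our codings use the fact that the first radius fixes the later ones. This fails in McMullen's strong and absolute games \cite{McMullen}, whose determinacy is also raised in \cite{CFJ}.

\begin{question}
What is the exact strength of the determinacy of McMullen's games on $\R^n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM} J. P. Aguilera and S. M\"uller, \emph{Projective games on the reals}, arXiv:1907.03583.

\bibitem{AFG} J. Atchley, L. Fishman and S. Ghatti, \emph{Intersection games and Bernstein sets}, Involve \textbf{18} (2025); arXiv:2310.03039.

\bibitem{AFJLY} J. Atchley, L. Fishman, S. Jackson, D. Liu and E. Yao, \emph{Schmidt's game and Vitali sets}, arXiv:2601.00401.

\bibitem{Becker} H. Becker, \emph{Determinacy of Banach games}, J. Symbolic Logic \textbf{50} (1985), 110--122.

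\bibitem{BB} L. Blum and M. Blum, \emph{Toward a mathematical theory of inductive inference}, Information and Control \textbf{28} (1975), 125--155.

\bibitem{CFJ} L. Crone, L. Fishman and S. Jackson, \emph{Determinacy of Schmidt's game and other intersection games}, J. Symbolic Logic \textbf{88} (2023). Sections and questions are cited from the December 2017 version, arXiv:1712.01227.

\bibitem{CFJ2} L. Crone, L. Fishman and S. Jackson, \emph{Equivalence relations and determinacy}, arXiv:2003.02238.

\bibitem{FLS} L. Fishman, T. Ly and D. Simmons, \emph{Determinacy and indeterminacy of games played on complete metric spaces}, Bull. Aust. Math. Soc. \textbf{90} (2014), 339--351.

\bibitem{Freiling} C. Freiling, \emph{Banach games}, J. Symbolic Logic \textbf{49} (1984), 343--375.

\bibitem{Harrington} L. Harrington, \emph{Analytic determinacy and $0^\#$}, J. Symbolic Logic \textbf{43} (1978), 685--693.

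\bibitem{Kechris} A. S. Kechris, \emph{``AD + uniformization'' is equivalent to ``half $\mathrm{AD}_{\R}$''}, Cabal Seminar 81--85, Lecture Notes in Math. 1333, Springer, 1988.

\bibitem{Martin} D. A. Martin, \emph{Games of countable length}, Large Cardinals, Determinacy and Other Topics: The Cabal Seminar, Vol.~IV, Cambridge University Press.

\bibitem{MS} D. A. Martin and J. R. Steel, \emph{The extent of scales in $L(\R)$}, Cabal Seminar 79--81, Lecture Notes in Math. 1019, Springer, 1983.

\bibitem{MW} D. A. Martin and W. H. Woodin, \emph{Weakly homogeneous trees}, Games, Scales, and Suslin Cardinals: The Cabal Seminar, Vol.~I, Cambridge University Press, 2008.

\bibitem{McMullen} C. T. McMullen, \emph{Winning sets, quasiconformal maps and Diophantine approximation}, Geom. Funct. Anal. \textbf{20} (2010), 726--740.

\bibitem{Moschovakis} Y. N. Moschovakis, \emph{Descriptive Set Theory}, 2nd ed., American Mathematical Society, 2009.

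\bibitem{Schmidt} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\bibitem{Solovay} R. M. Solovay, \emph{The independence of DC from AD}, Cabal Seminar 76--77, Lecture Notes in Math. 689, Springer, 1978, 171--184.

\end{thebibliography}

\end{document}
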